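\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cay}{\textnormal{Cay}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the State Transfer Criterion for Cayley Graphs of Extraspecial Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Sin and Sorci that determines which normal Cayley graphs of extraspecial $2$-groups admit perfect state transfer, and at what times. The proof uses two explicit families of eigenvectors and one signed sum of eigenvalues. The same method recovers their results on fractional revival and instantaneous uniform mixing.
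\end{abstract}

\section{Introduction}

Let $X$ be a finite simple graph with adjacency matrix $A$. The \textit{continuous-time quantum walk} on $X$ is given by the transition matrices
\[ U(t)=\exp(itA). \]
We regard vectors as complex functions on the vertices, and write $\delta_u$ for the characteristic function of a vertex $u$. For distinct vertices $u$ and $v$, there is \textit{fractional revival} from $u$ to $v$ at time $\tau>0$ when
\[ U(\tau)\delta_u=\alpha\delta_u+\beta\delta_v \]
with $\alpha,\beta\in\C$ and $\beta\neq0$. The revival is \textit{balanced} when $|\alpha|=|\beta|$, and is called \textit{perfect state transfer} when $\alpha=0$. At the other extreme, there is \textit{instantaneous uniform mixing} at time $\tau$ when all entries of $U(\tau)$ have the same absolute value.

Sin and Sorci \cite{SS} studied these phenomena in normal Cayley graphs of extraspecial groups. Their main result \cite[Theorem 4.7]{SS} characterizes perfect state transfer for extraspecial $2$-groups by a condition on $2$-adic valuations, and gives the transfer times. They use the irreducible characters of the group to describe strongly cospectral vertices, and then apply a general criterion of Coutinho \cite[Theorem 2.4.4]{Co}, in two cases. This expresses the minimum time through a greatest common divisor, which they show to be a power of $2$ using the structure of modular permutation modules for general linear groups \cite{M}.

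The literature offers two other routes. \'Arnad\'ottir and Guo \cite{AG} recently showed that these graphs are cubelike. One may therefore use the work of Cheung and Godsil \cite{CG}, or the criterion of Tan et al.\ for abelian groups \cite[Theorem 2.4]{TFC} together with their lemma that the relevant greatest common divisor is a power of $2$ \cite[Lemma 4.2]{TFC}. Alternatively, every vertex in these graphs has a twin. State transfer between twins was characterized by Kirkland et al.\ \cite{KMP} by means of Coutinho's criterion, and Bhattacharjya et al.\ \cite{BMP} treated the case of blow-up graphs. Along each route the valuation condition comes from a general criterion, and the time must be simplified afterwards.

We reverse this order. Adding up the transfer equations with suitable signs shows at once that $\tau/\pi$ is a fraction whose denominator is a power of $2$. For such a time the equations \textit{are} the valuation condition. Thus we need no general criterion for state transfer, no strong cospectrality, no nonlinear character, no greatest common divisor and no division into cases.

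Two ideas in the proof come from earlier work. The first is the use of the eigenvector attached to a pair of twins \cite{KMP,Mo1}; for nonadjacent twins, our intermediate condition (\ref{odd}) appears in \cite[Theorem 3]{BMP}. The second is the signed sum (\ref{inversion}), an instance of the Fourier inversion used in \cite[Lemma 4.2]{TFC}, whose counterpart for codes goes back to Ward \cite{W}. Our contribution is to apply it directly to the time, which makes the rest of the machinery unnecessary.

In section 2 we record a fact from linear algebra, and in section 3 we write down the eigenvectors. In section 4 we prove the main theorem. Sections 5 and 6, which are not needed for it, treat fractional revival and uniform mixing, and section 7 contains closing remarks.

\section{Preliminaries}

The matrix $U(\tau)$ is symmetric, because $A$ is. So if $Af=\theta f$, then
\begin{equation}\label{pairing}
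f^{T}U(\tau)\delta_u=\big(U(\tau)f\big)(u)=e^{i\tau\theta}f(u).
\end{equation}

\begin{lemma}\label{test}
Let $\mathcal F$ be a set of eigenvectors of $A$ that spans the whole space, and let $\theta_f$ be the eigenvalue of $f\in\mathcal F$. Then $U(\tau)\delta_u=\alpha\delta_u+\beta\delta_v$ if and only if
\[ e^{i\tau\theta_f}f(u)=\alpha f(u)+\beta f(v)\quad\text{for all } f\in\mathcal F. \]
\end{lemma}

\begin{proof}
Two vectors $w,w'$ are equal if and only if $f^Tw=f^Tw'$ for all $f\in\mathcal F$. Now use (\ref{pairing}).
\end{proof}

For a finite group $G$ and an inverse-closed set $S\subseteq G\setminus\{1\}$, the Cayley graph $\Cay(G,S)$ joins each $g\in G$ to the elements $sg$ with $s\in S$. Hence
\[ (Af)(g)=\sum_{s\in S}f(sg). \]
The graph is called \textit{normal} if $S$ is closed under conjugation. We write $\nu_2$ for the $2$-adic valuation, with $\nu_2(0)=\infty$.

\section{Extraspecial Groups}

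A non-abelian finite $p$-group $G$ is \textit{extraspecial} when its center $Z$ has order $p$ and $G/Z$ is elementary abelian. Its order has the form $p^{2n+1}$ with $n\geq1$ \cite[Chapter 5.5]{Go}.

The conjugacy class of a noncentral element $x$ is the coset $xZ$. Indeed, all conjugates of $x$ lie in $xZ$ because $G/Z$ is abelian. Since $x$ is not central, $g^{-1}xg=xc$ for some $g\in G$ and $1\neq c\in Z$, and then the conjugates $g^{-k}xg^k=xc^k$ fill the coset.

Until the end of section 5 we take $p=2$ and $Z=\{1,z\}$. We identify $G/Z$ with $V=(\Z/2\Z)^{2n}$, and write $\bar g$ for the image of $g$ in $V$. Let $X=\Cay(G,S)$ be normal, so that
\[ S\setminus\{z\}=x_1Z\cup\cdots\cup x_\ell Z \]
with $\bar x_1,\dots,\bar x_\ell$ distinct and nonzero. We assume only that $\ell\geq1$, which certainly holds if $S$ generates $G$. Put
\[ \eps=\begin{cases}1,&\text{if } z\in S,\\ 0,&\text{if } z\notin S,\end{cases}
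\qquad m=\ell+\eps. \]
For $y\in V$ let $e_y$ be the number of indices $j$ with $y\cdot\bar x_j=0$, as in \cite{SS}. Define the functions
\[ d_g=\delta_g-\delta_{gz},\qquad \chi_y(h)=(-1)^{y\cdot\bar h}\qquad(g,h\in G,\ y\in V), \]
and the integers
\[ b_y=\eps+\sum_{j=1}^\ell\chi_y(x_j)=m-2(\ell-e_y). \]
In particular $b_0=m$.

\begin{lemma}\label{spec}
The functions $d_g$ and $\chi_y$ span $\C^G$, and satisfy
\[ Ad_g=-\eps d_g,\qquad A\chi_y=(2b_y-\eps)\chi_y. \]
Moreover,
\begin{equation}\label{inversion}
\sum_{y\in V}\chi_y(x_1)\,b_y=2^{2n}.
\end{equation}
\end{lemma}

\begin{proof}
For every function $f$ we have
\[ (Af)(h)=\eps f(hz)+\sum_{j=1}^\ell\big(f(x_jh)+f(x_jhz)\big). \]
This gives the eigenvalues, since $d_g(hz)=-d_g(h)$ for all $h$, while $\chi_y$ is multiplicative with $\chi_y(z)=1$. Next, summing over one coordinate of $y$ at a time,
\begin{equation}\label{orth}
\sum_{y\in V}\chi_y(g)\chi_y(h)=\prod_{k=1}^{2n}\big(1+(-1)^{\bar g_k+\bar h_k}\big)
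=\begin{cases}2^{2n},&\text{if }\bar g=\bar h,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Thus $2\delta_g=d_g+2^{-2n}\sum_y\chi_y(g)\chi_y$, so the functions span. Equation (\ref{inversion}) follows from (\ref{orth}) with $g=x_1$ and $h=1,x_1,\dots,x_\ell$, as only $h=x_1$ contributes.
\end{proof}

\section{Perfect State Transfer}

The following is the theorem of Sin and Sorci \cite[Theorem 4.7]{SS}. Their two cases are $m=\ell+1$ and $m=\ell$.

\begin{theorem}\label{main}
The graph $X$ admits perfect state transfer from $u$ to $v$ at time $\tau>0$ if and only if all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item $v=uz$;
\item $\tau$ is an odd multiple of $\pi/2^{\nu_2(2m)}$;
\item $\nu_2(\ell-e_y)\geq\nu_2(m)$ for all $y\in V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\neq v$. By Lemmas~\ref{test} and \ref{spec}, we have $U(\tau)\delta_u=\beta\delta_v$ if and only if, for all $g\in G$ and $y\in V$,
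\[ e^{-i\tau\eps}d_g(u)=\beta d_g(v),\qquad e^{i\tau(2b_y-\eps)}\chi_y(u)=\beta\chi_y(v). \]
The first equation with $g=u$ forces $v=uz$ and $\beta=-e^{-i\tau\eps}$. With these values it holds for every $g$, and the second equation becomes $e^{2i\tau b_y}=-1$. Setting $q=2\tau/\pi$, we see that transfer occurs if and only if (i) holds and
\begin{equation}\label{odd}
qb_y\ \text{is an odd integer for all } y\in V.
\end{equation}

It remains to show that (\ref{odd}) is equivalent to (ii) and (iii) together. If (\ref{odd}) holds, then by (\ref{inversion})
\[ 2^{2n}q=\sum_{y\in V}\chi_y(x_1)\,qb_y\in\Z, \]
so $q=r/2^k$ with $r$ odd and $k\in\Z$. Condition (ii) also gives $q$ this form, so we may assume it in both directions. Then (\ref{odd}) says that $\nu_2(b_y)=k$ for all $y$. For $y=0$ this reads $k=\nu_2(m)$, which is (ii). Given that $k=\nu_2(m)$, the integer $b_y=m-2(\ell-e_y)$ has valuation $k$ exactly when $2^k$ divides $\ell-e_y$, which is (iii).
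\end{proof}

\begin{remark}
In \cite[Theorem 4.4]{SS} the minimum time is written as $\pi/D$, where $D$ is the greatest common divisor of $2m$ and the integers $4(\ell-e_y)$. Since $D=2\gcd(b_y:y\in V)$, equation (\ref{inversion}) shows that $D$ always divides $|G|$, which gives \cite[Theorem 4.6]{SS}. Under (iii) every $b_y$ has valuation $\nu_2(m)$, so $D=2^{\nu_2(2m)}$ and the two expressions for the time agree.
\end{remark}

\section{Fractional Revival}

Allowing $\alpha\neq0$ changes the argument very little. Let
\[ \rho=\min_{y\in V}\nu_2(\ell-e_y), \]
which is finite because $\bar x_1\neq0$.

\begin{theorem}\label{revival}
The graph $X$ admits fractional revival from $u$ to $v$ at time $\tau>0$ if and only if $v=uz$, $\tau$ is an integer multiple of $\pi/2^{\rho+1}$, and $\sin(m\tau)\neq0$. In that case
\[ U(\tau)\delta_u=e^{i\ell\tau}\big(\cos(m\tau)\,\delta_u+i\sin(m\tau)\,\delta_{uz}\big). \]
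\end{theorem}

\begin{proof}
If revival occurs, then Lemma~\ref{test} with $f=d_v$ gives
\[ (e^{-i\tau\eps}-\alpha)\,d_v(u)=\beta\neq0, \]
so $v=uz$. When $v=uz$, the equations of Lemma~\ref{test} are
\[ \alpha-\beta=e^{-i\tau\eps},\qquad \alpha+\beta=e^{i\tau(2b_y-\eps)}\quad(y\in V). \]
With $q=2\tau/\pi$, they have a solution if and only if $q(m-b_y)/2=q(\ell-e_y)$ is an integer for all $y$. This is so if $2^\rho q\in\Z$. Conversely, if it is so, then (\ref{inversion}) and $\sum_y\chi_y(x_1)=0$ give
\[ 2^{2n}q=\sum_{y\in V}\chi_y(x_1)\,q(b_y-m)\in\Z. \]
The denominator of $q$ is then a power of $2$ dividing every $\ell-e_y$, so $2^\rho q\in\Z$. Hence there is a solution exactly when $\tau$ is an integer multiple of $\pi/2^{\rho+1}$. Taking $y=0$, it is given by $\alpha\pm\beta=e^{i\tau(\ell\pm m)}$. This is the stated formula, and $\beta\neq0$ means $\sin(m\tau)\neq0$.
\end{proof}

We obtain \cite[Theorem 5.1]{SS}, which was deduced there from the work of Chan et al.\ on association schemes \cite{CCTVZ}.

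\begin{corollary}
The graph $X$ falls into one of three cases.
\begin{enumerate}[label=(\alph*)]
\item If $\rho<\nu_2(m)$, there is no fractional revival.
\item If $\rho=\nu_2(m)$, perfect state transfer occurs and is the only kind of fractional revival.
\item If $\rho>\nu_2(m)$, perfect state transfer occurs, but the first fractional revival is at time $\pi/2^{\rho+1}$ and has $\alpha\neq0$. There is balanced fractional revival at time $\pi/2^{\nu_2(m)+2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives perfect state transfer in (b) and (c). For $\tau=\pi/2^{\rho+1}$, the angle $m\tau$ is a multiple of $\pi$ in (a), an odd multiple of $\pi/2$ in (b), and not a multiple of $\pi/2$ in (c). In (c) the time $\pi/2^{\nu_2(m)+2}$ is an integer multiple of $\pi/2^{\rho+1}$, and there the angle is an odd multiple of $\pi/4$. Now apply Theorem~\ref{revival}.
\end{proof}

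\section{Uniform Mixing}

In this section $p$ is an arbitrary prime. Sin and Sorci \cite[Corollary 6.3]{SS} ruled out uniform mixing by combining a bound for association schemes with the fact that a nonlinear character has small support. That bound can be replaced by equation (\ref{pairing}). Eigenvectors of small support are also used to exclude mixing by Monterde \cite{Mo2}.

\begin{theorem}
If $G$ is an extraspecial $p$-group and $\Cay(G,S)$ is normal, then $\Cay(G,S)$ does not admit instantaneous uniform mixing.
\end{theorem}

\begin{proof}
Let $f$ be a nontrivial homomorphism $Z\to\C^\times$, extended by zero to $G$. Then $f(cg)=f(c)f(g)$ for $c\in Z$ and $g\in G$, and $f$ sums to zero on every coset of $Z$. As $S\setminus Z$ is a union of cosets, $Af=\theta f$ with $\theta=\sum_{c\in S\cap Z}f(c)$, which is real since $A$ is real and symmetric. Under uniform mixing at time $\tau$, every entry of the unitary matrix $U(\tau)$ has absolute value $|G|^{-1/2}$. Then (\ref{pairing}) gives
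\[ 1=|f^TU(\tau)\delta_1|\leq p\,|G|^{-1/2}, \]
contradicting $|G|\geq p^3$.
\end{proof}

\section{Conclusion}

The proof of Theorem~\ref{main} has three steps. The eigenvector $d_u$ fixes the target vertex and the phase, the eigenvectors $\chi_y$ give the equations for the time, and a signed sum of those equations solves them. We used only that $|Z|=2$, that $G/Z$ is an elementary abelian $2$-group, and that $S\setminus Z$ is a nonempty union of cosets of $Z$. Sections 4 and 5 therefore hold under these hypotheses alone, with $|G/Z|$ in place of $2^{2n}$.

The method does not address the question raised in \cite{SS} about connection sets that are not closed under conjugation. For such sets $g$ and $gz$ are no longer twins, and $d_g$ is not an eigenvector.

\end{document}
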